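\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage{hyperref}

\def\e{\varepsilon}
\def\soft{\mathrm{soft}}
\def\stiff{\mathrm{stiff}}
\def\eff{\mathrm{eff}}
\def\hom{\mathrm{hom}}
\def\ii{\mathrm{i}}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\V{\mathcal V}
\def\A{\mathcal A}
\def\B{\mathcal B}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ran}{ran}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal estimates in critical-contrast homogenisation]{Critical-contrast PDEs with arbitrary periodic geometry: optimal resolvent estimates, time dispersion, and rates of spectral convergence}
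\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Norm-resolvent asymptotics of every order are constructed for critical-contrast periodic operators with measurable coefficients and a Lipschitz stiff component of arbitrary topology. For a connected stiff component, the time-dispersive homogenised equation, with an explicit corrector, is shown to be accurate to the optimal order $\e^2$. The spectra converge at the rate $\e^2$ for isolated inclusions and at the rate $\e^{2/3}$ in general. Neither exponent can be increased.
\end{abstract}

\maketitle

\section{Introduction}

A composite whose constituents have no frequency dispersion may acquire it on the macroscopic scale if one of them resonates within the periodicity cell. The basic mathematical model for this mechanism, which underlies the design of many metamaterials, is the equation
\begin{equation}\label{eq:problem}
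-\operatorname{div}\bigl(A^\e(\cdot/\e)\nabla u_\e\bigr)-zu_\e=f,\qquad f\in L^2(\R^d),\quad d\ge2.
\end{equation}
The periodic matrix $A^\e$ is of order one on the ``stiff'' component of the medium and of order $\e^2$ on the ``soft'' one. We write $A_\e$ for the corresponding self-adjoint operator. Two geometries have received most attention: soft inclusions in a stiff matrix (Model~I), and stiff inclusions in a soft matrix (Model~II).

For Model I, Hempel and Lienau \cite{HL} and Zhikov \cite{Zh1,Zh2} proved that $\sigma(A_\e)$ converges to an explicit set with gaps, see also \cite{Fr}. In the limit, the field in the stiff component is governed by a time-dispersive operator $\mathfrak A^\hom-\mathfrak B(z)$, where $\mathfrak A^\hom$ is elliptic with constant coefficients and $\mathfrak B$ is the Zhikov function. The first operator-norm estimate, of order $\e$, is due to Cherednichenko and Cooper \cite{CC}.

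Our starting point is the work of Cherednichenko, Ershova and Kiselev \cite{CEK}, which treats Models I and II with a smooth interface and piecewise smooth scalar coefficients. Its main result \cite[Theorem 4.6]{CEK} approximates the resolvent of each Gelfand fibre of $A_\e$, with the error $O(\e^2)$, by that of an operator in $L^2(Q_\soft)\oplus\C$. In Model I this operator involves a Steklov eigenpair for every value of the quasimomentum. When it is made explicit the error grows to $O(\e^{2/3})$, and this is the accuracy with which $\mathfrak A^\hom-\mathfrak B(z)$ is justified in \cite[Theorems 4.13, 5.9]{CEK}.

The latter exponent has since been raised to $1$. Cherednichenko, Kiselev, Vel\v ci\'c and \v Zubrini\'c \cite{CKVZ} did this for elasticity, with a $C^{1,1}$ interface and Lipschitz coefficients; their $O(\e^2)$ approximation remains pseudodifferential. Cooper, Kamotski and Smyshlyaev \cite{CKS} allow measurable coefficients and obtain $O(\e)$ estimates, in terms of the two-scale limit operator, for both the resolvent and the spectrum. Other particular media are studied in \cite{Co,Lim,CK}, and random ones in \cite{BDG}. Convergent expansions in the contrast are available at a fixed quasimomentum, or for quasimomenta separated from the dual lattice \cite{LV,GKV}.

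In this paper we remove the restrictions on the topology of the components and determine the optimal exponents. The results are as follows.
\begin{enumerate}
\item For measurable coefficients and any Lipschitz stiff component (inclusions, fibres, layers, interpenetrating networks, or any combination of these), the fibre resolvent has a convergent expansion about an effective one. The remainder is $O(\e^{2n})$ for any prescribed $n$, uniformly in the quasimomentum, also in the $H^{-1}\to H^1$ norm (Theorem \ref{thm:series}).
\item In the same generality, an explicit operator built from the classical cell problems achieves the error $O(\e^2)$ (Theorem \ref{thm:main}). No model with finitely many stiff degrees of freedom per cell does better (Proposition \ref{prop:optimal}).
\item If the stiff component is connected, the estimate of \cite[Theorem 5.9]{CEK} holds with $\e^2$ in place of $\e^{2/3}$, for the same operator $\mathfrak A^\hom-\mathfrak B(z)$ and a different unitary identification. No identification gives a better order. We also obtain an $O(\e^2)$ formula for the whole resolvent (Theorem \ref{thm:macro}).
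\item In Models I and II the spectra converge at the rate $\e^2$, and in Model I this rate is exact (Theorem \ref{thm:models}). The rate $\e$ of \cite{CKS} is nevertheless optimal for individual dispersion curves (Proposition \ref{prop:curves}).
\item For an arbitrary geometry we identify the limit spectrum and prove convergence at the rate $\e^{2/3}$ (Theorem \ref{thm:bands}). This is optimal in every dimension, because a gap of that size can open inside the limit spectrum (Theorem \ref{thm:gap}).
\end{enumerate}

Several of our tools are borrowed. The use of the Schur--Frobenius and Kre\u\i n formulae follows \cite{CEK}, although we apply them to forms rather than to Dirichlet-to-Neumann maps. Splitting off a coercive part of the form domain, and gauging away the quasimomentum on an inclusion, are central to \cite{CKS}. Energy minimisers with prescribed local averages are familiar from numerical homogenisation \cite{MP}. The cancellation of odd-order terms for real scalar operators is used in the $O(\e^2)$ corrector estimates at moderate contrast \cite{BS}, and the comparison with fibres of infinite contrast goes back to \cite{HL}. To handle a general geometry, we attach to each connected piece of the stiff component a group of quasimomenta at which it degenerates, and weigh all errors by the distances to these groups.

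\section{Setup and auxiliary results}

Let $Q=\R^d/\Z^d$ and $Q'=[-\pi,\pi]^d$. Let $\Omega\subset\R^d$ be a non-empty open $\Z^d$-periodic set with $|\partial\Omega|=0$ and $\overline\Omega\ne\R^d$. Denote by $Q_\stiff$ its image in $Q$, and put $Q_\soft=Q\setminus\overline{Q}_\stiff$. For $0<\e\le1$ we set
\[
A^\e=a\ \text{ on }Q_\stiff,\qquad A^\e=\e^2a\ \text{ on }Q_\soft,
\]
where $a$ is a measurable, real symmetric, bounded and uniformly positive definite matrix function on $Q$. Our only further assumption is:
\begin{itemize}
\item[(E)] every function in $H^1(Q_\stiff)$ is the restriction of a function in $H^1(Q)$.
\end{itemize}
This holds whenever $\partial\Omega$ is Lipschitz. Under (E) there is a bounded linear extension operator $\mathsf E$, and the embedding $H^1(Q_\stiff)\subset L^2(Q_\stiff)$ is compact. Hence $Q_\stiff$ has finitely many connected components $S_1,\dots,S_m$.

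We speak of \emph{Model I} if $\Omega$ is connected and its complement is the disjoint union of the sets $\overline D+n$, $n\in\Z^d$, where $D$ is a bounded Lipschitz domain. We speak of \emph{Model II} if all components of $\Omega$ are bounded.

\subsection{Fibre operators}
Put $H=L^2(Q)$ and $\V=H^1(Q)$, and let $\V^*\supset H$ be the antidual of $\V$. With $\nabla_\tau=\nabla+\ii\tau$, define
\[
\fa_\tau(u,v)=\int_{Q_\stiff}a\nabla_\tau u\cdot\overline{\nabla_\tau v},\qquad
\fb_\tau(u,v)=\int_{Q_\soft}a\nabla_\tau u\cdot\overline{\nabla_\tau v},\qquad
\fb_{\tau,z}(u,v)=\fb_\tau(u,v)-z\langle u,v\rangle .
\]
We abbreviate $\fa_\tau(u,u)$ to $\fa_\tau[u]$, and similarly for other forms. The dilation $y=x/\e$ followed by the Gelfand transform turns $A_\e$ into the direct integral over $\tau\in Q'$ of the operators $A_\e^{(\tau)}$ in $H$ generated by the forms $\e^{-2}\fa_\tau+\fb_\tau$ on $\V$, see {\it e.g.} \cite[Section 2.1]{CEK}. We write $R_\e(z)=(A^{(\tau)}_\e-z)^{-1}$. The eigenvalues $\lambda_1^\e(\tau)\le\lambda_2^\e(\tau)\le\dots$ of $A_\e^{(\tau)}$ are continuous and $2\pi\Z^d$-periodic in $\tau$.

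Below, $\tau$ ranges over a fixed large ball containing $Q'$. The positive constants $c,C$, and those implied by $O(\cdot)$ and $\asymp$, are independent of $\e$ and $\tau$. The resolvent of an operator acting in a subspace of an $L^2$ space is always extended by zero to the orthogonal complement.

Let $V_0=\{u\in\V:u=0\text{ on }Q_\stiff\}$. The form $\fb_\tau$ on $V_0$ generates the Dirichlet operator $A_0^\soft(\tau)$ in $L^2(Q_\soft)$. We denote its resolvent by $R_0(z)$ and its eigenvalues by $\lambda_k^D(\tau)$. Finally, $\mathsf b:\V\to\V^*$ is the operator of the form $\fb_{\tau,z}$, and $P_\stiff$ is the restriction to $Q_\stiff$.

\subsection{Low-energy modes of the stiff component}
For each $j$, fix a component $\Omega_j$ of $\Omega$ lying over $S_j$, and introduce the groups
\[
L_j=\{n\in\Z^d:\Omega_j+n=\Omega_j\},\qquad T_j=\{\theta\in\R^d:\theta\cdot n\in2\pi\Z\ \ \forall n\in L_j\}.
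\]
Functions on $S_j$ are identified with $L_j$-periodic functions on $\Omega_j$. In particular, $e^{-\ii\theta\cdot y}$ defines a function on $S_j$ exactly when $\theta\in T_j$. The rank of $L_j$ is $0$ for an inclusion, $1$ for a fibre, and $d$ for a connected matrix. Given $\tau$, choose a nearest point $\theta_j\in T_j$ and put
\[
\xi_j=\tau-\theta_j,\qquad \rho_j=\rho_j(\tau)=|\xi_j|=\dist(\tau,T_j).
\]
Since $T_j$ contains the orthogonal complement of $L_j$, we have $\xi_j\in\operatorname{span}L_j$.

Let $N_j\in H^1(S_j;\R^d)$ be the zero-mean solution of the cell problem
\begin{equation}\label{eq:cell}
\int_{S_j}a\bigl(\xi+\nabla(\xi\cdot N_j)\bigr)\cdot\overline{\nabla w}=0\qquad\forall w\in H^1(S_j),\ \xi\in\R^d,
\end{equation}
and set
\[
q_j(\xi)=\int_{S_j}a\bigl(\xi+\nabla(\xi\cdot N_j)\bigr)\cdot\bigl(\xi+\nabla(\xi\cdot N_j)\bigr),\qquad
\chi_j^\tau=e^{-\ii\theta_j\cdot y}(1+\ii\xi_j\cdot N_j).
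\]
Fix also a ball $\mathcal O_j\subset\Omega_j$, and let $\ell_j^\tau(w)=|\mathcal O_j|^{-1}\int_{\mathcal O_j}e^{\ii\tau\cdot y}w(y)\,dy$. Functions on $S_j$ are extended by zero to the rest of $Q_\stiff$.

\begin{lemma}\label{lem:modes}
1. For all $w\in H^1(S_j)$ one has $\|w\|^2_{H^1(S_j)}\le C\bigl(\fa_\tau[w]+|\ell_j^\tau(w)|^2\bigr)$.

2. There is a unique pair $\psi_j^\tau\in H^1(S_j)$, $\mu_j(\tau)\ge0$ such that
\begin{equation}\label{eq:psi}
\ell_j^\tau(\psi_j^\tau)=1,\qquad \fa_\tau(\psi_j^\tau,w)=\mu_j(\tau)\overline{\ell_j^\tau(w)}\quad\forall w\in H^1(S_j).
\end{equation}
It depends smoothly on $\tau$, and $\mu_j(\tau)=\fa_\tau[\psi_j^\tau]$.

3. There are numbers $\omega_j=\omega_j(\tau)$ with $|\omega_j|=1$ such that
\begin{equation}\label{eq:modes}
\mu_j(\tau)\asymp q_j(\xi_j)\asymp\rho_j^2,\qquad
|\mu_j(\tau)-q_j(\xi_j)|\le C\rho_j^4,\qquad
\|\omega_j\psi_j^\tau-\chi_j^\tau\|_{H^1(S_j)}\le C\rho_j^2 .
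\end{equation}
\end{lemma}

\begin{proof}
Note first that if $\nabla_\tau w=0$ on $S_j$, then $e^{\ii\tau\cdot y}w$ equals the constant $\ell_j^\tau(w)$ on $\Omega_j$. Thus either $w=0$ or $\tau\in T_j$.

If the first claim fails, there are $\tau_n\to\tau$ and $w_n$ of unit $H^1$ norm with $\nabla_{\tau_n}w_n\to0$ and $\ell_j^{\tau_n}(w_n)\to0$. A subsequence converges in $L^2$, and hence in $H^1$. Its limit is zero by the above observation, which is a contradiction.

We now drop the index $j$ where possible. By the first claim, the problem
\[
\fa_\tau(\phi,w)+\ell^\tau(\phi)\overline{\ell^\tau(w)}=\overline{\ell^\tau(w)}\qquad\forall w\in H^1(S_j)
\]
has a unique solution $\phi\ne0$, which is smooth in $\tau$. Taking $w=\phi$ gives $\ell^\tau(\phi)>0$, so $\psi^\tau=\phi/\ell^\tau(\phi)$ solves \eqref{eq:psi}. The difference $w$ of two solutions satisfies $\ell^\tau(w)=0$ and $\fa_\tau[w]=0$, and so vanishes.

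By uniqueness, $\psi^{\xi+\theta}=e^{-\ii\theta\cdot y}\psi^\xi$ and $\mu(\xi+\theta)=\mu(\xi)$ for $\theta\in T_j$. It therefore suffices to expand at the origin, where $\psi^0=1$ and $\mu(0)=0$. As $a$ is real, $\psi^{-\xi}=\overline{\psi^\xi}$. Hence $\mu$ is even, and $\psi^\xi=1+\ii\xi\cdot\widetilde N+O(|\xi|^2)$ in $H^1$ with a real $\widetilde N$, so that
\[
\nabla_\xi\psi^\xi=\ii\bigl(\xi+\nabla(\xi\cdot\widetilde N)\bigr)+O(|\xi|^2).
\]
The terms of \eqref{eq:psi} that are linear in $\xi$ give \eqref{eq:cell} for $\widetilde N$. Thus $\widetilde N=N+p$ with $p\in\R^d$, and the last bound in \eqref{eq:modes} holds with $\omega=e^{-\ii\xi\cdot p}$. Moreover, $\mu(\xi)=\fa_\xi[\psi^\xi]=q(\xi)+O(|\xi|^3)$, and evenness improves the remainder to $O(|\xi|^4)$.

If $q(\xi)=0$, then $\xi\cdot(y+N)$ is constant on $\Omega_j$, which forces $\xi\perp L_j$. So $q$ is positive definite on $\operatorname{span}L_j$. This gives $q(\xi_j)\asymp\rho_j^2$, and also $\mu\asymp\rho_j^2$ for small $\rho_j$. For the remaining $\tau$ the latter relation follows by compactness, since $\mu>0$ outside $T_j$.
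\end{proof}

\subsection{Model operators and the Kre\u\i n formula}
\begin{definition}\label{def:model}
Given data $(\phi_j,p_j)_{j=1}^m$ with $0\ne\phi_j\in H^1(S_j)$ and $p_j\ge0$, the model operator is the self-adjoint operator in $L^2(Q_\soft)\oplus\operatorname{span}\{\phi_j\}\cong L^2(Q_\soft)\oplus\C^m$ generated by the closed form
\[
\fb_\tau[u]+\e^{-2}\sum_{j=1}^mp_j|\alpha_j|^2\qquad\text{on}\qquad V=\bigl\{u\in\V:\ u|_{S_j}=\alpha_j\phi_j,\ \alpha\in\C^m\bigr\}.
\]
The data $(\psi_j^\tau,\mu_j(\tau))$ define the operator $\A_\eff^{(\tau)}$, and the data $(\chi_j^\tau,q_j(\xi_j))$ define $\A_\hom^{(\tau)}$. Their resolvents are denoted by $R_\eff(z)$ and $R_\hom(z)$.
\end{definition}

For $z\notin\sigma(A_0^\soft(\tau))$ define $\Psi(z):\C^m\to V$ by
\begin{equation}\label{eq:lift}
\Psi(z)\alpha=\bigl(I-R_0(z)\mathsf b\bigr)\mathsf E\sum_j\alpha_j\phi_j .
\end{equation}
Here and below, resolvents act on $\V^*$ through the weak formulation. Thus $\Psi(z)\alpha$ is the unique $u\in V$ with coordinates $\alpha$ such that $\fb_{\tau,z}(u,v)=0$ for all $v\in V_0$. Define $m\times m$ matrices $\B(z)$ and $F(z)$ by
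\begin{equation}\label{eq:B}
\langle\B(z)\alpha,\alpha'\rangle=-\fb_{\tau,z}\bigl(\Psi(z)\alpha,\Psi(\bar z)\alpha'\bigr),\qquad F(z)=\e^{-2}\diag(p_j)-\B(z).
\end{equation}
In \eqref{eq:B} one may replace $\Psi(\bar z)\alpha'$ by any element of $V$ with coordinates $\alpha'$.

\begin{lemma}\label{lem:krein}
A point $z\notin\sigma(A_0^\soft(\tau))$ is an eigenvalue of the model operator if and only if $\det F(z)=0$. Otherwise the resolvent of the model operator at $z$ equals
\begin{equation}\label{eq:krein}
R_0(z)+\Psi(z)F(z)^{-1}\Psi(\bar z)^*.
\end{equation}
\end{lemma}

\begin{proof}
Write the unknown as $v+\Psi(z)\alpha$ and the test function as $v'+\Psi(\bar z)\alpha'$, with $v,v'\in V_0$. Both cross terms in $\fb_{\tau,z}$ vanish. The resolvent equation with right-hand side $f$ therefore splits into $v=R_0(z)f$ and $F(z)\alpha=\Psi(\bar z)^*f$.
\end{proof}

For both sets of data in Definition \ref{def:model} we have $\|\phi_j\|_{L^2}\ge c$ and $\|\phi_j\|_{H^1}\le C$. It follows that
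\begin{equation}\label{eq:Bbound}
cI\le-\B(-1)\le CI .
\end{equation}

\begin{lemma}\label{lem:poles}
Let $m=1$ and $e=\mathsf E\phi_1$. Let $\varphi_k$ be orthonormal eigenfunctions of $A_0^\soft(\tau)$ with eigenvalues $\lambda_k=\lambda_k^D(\tau)$, and put $g_k=\fb_{\tau,\lambda_k}(e,\varphi_k)$. These numbers do not depend on the choice of the extension $e$.

1. If $\lambda_k$ is simple and $g_k\ne0$, then $\lambda_k$ is not an eigenvalue of the model operator.

2. Fix a finite set $\mathcal I$ of indices. If $\lambda\in\R$ and $\|e\|_\V$ are bounded, and $\lambda$ is separated from the $\lambda_k$ with $k\notin\mathcal I$, then
\[
\B(\lambda)=\sum_{k\in\mathcal I}\frac{|g_k|^2}{\lambda_k-\lambda}+O(1).
\]
\end{lemma}

\begin{proof}
Suppose that $\alpha e+v$, with $v\in V_0$, solves the eigenvalue equation at $\lambda_k$. Testing with $\varphi_k$ gives $\alpha g_k=0$, so $\alpha=0$ and $v$ is a multiple of $\varphi_k$. Testing with $e$ then gives $v=0$. Next, by \eqref{eq:lift} and \eqref{eq:B},
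\begin{equation}\label{eq:Bseries}
\B(z)=-\fb_{\tau,z}(e,e)+\sum_k\frac{\fb_{\tau,z}(e,\varphi_k)\,\fb_{\tau,z}(\varphi_k,e)}{\lambda_k-z}.
\end{equation}
At $z=\lambda$, the terms with $k\notin\mathcal I$ contribute at most $C\|\mathsf be\|_{\V^*}^2$. In the other terms we substitute $\fb_{\tau,\lambda}(e,\varphi_k)=g_k+(\lambda_k-\lambda)\langle e,\varphi_k\rangle$.
\end{proof}

\section{Norm-resolvent asymptotics of every order}

In this section $V$ is the form domain of $\A_\eff^{(\tau)}$. On $V$, the form of this operator coincides with $\e^{-2}\fa_\tau+\fb_\tau$. Put
\[
W=\bigl\{\mathsf Ew:\ w\in H^1(Q_\stiff),\ \ell_j^\tau(w)=0\ \ \forall j\bigr\}.
\]
By Lemma \ref{lem:modes} and the boundedness of $\mathsf E$,
\begin{equation}\label{eq:split}
\V=V\dotplus W,\qquad \fa_\tau(v,w)=0,\qquad \fa_\tau[w]\ge c\|w\|_\V^2\qquad\forall v\in V,\ w\in W.
\end{equation}
Hence there is an operator $G:\V^*\to W$, independent of $\e$ and $z$, such that $\fa_\tau(Gf,w)=\langle f,w\rangle$ for all $w\in W$. For $z\notin\sigma(\A_\eff^{(\tau)})$ set
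\[
\mathsf s=\mathsf b-\mathsf bR_\eff(z)\mathsf b,\qquad \langle z\rangle=1+|z|,\qquad \kappa=1+\frac{\langle z\rangle}{\dist\bigl(z,\sigma(\A_\eff^{(\tau)})\bigr)} .
\]

\begin{theorem}\label{thm:series}
There are constants $C_0,C$, independent of $\e,\tau,z$, with the following property. If $\vartheta:=C_0\e^2\langle z\rangle\kappa\le1/2$, then $z\notin\sigma(A_\e^{(\tau)})$ and
\begin{equation}\label{eq:series}
R_\e(z)=R_\eff(z)+\sum_{k=0}^\infty(-1)^k\e^{2k+2}\bigl(I-R_\eff(z)\mathsf b\bigr)(G\mathsf s)^kG\bigl(I-\mathsf bR_\eff(z)\bigr).
\end{equation}
For every $n\ge0$, the sum of the terms with $k\ge n$ has norm at most $C\kappa^2\e^2\vartheta^n$ from $H$ to $H$, and at most $C\langle z\rangle\kappa^2\e^2\vartheta^n$ from $\V^*$ to $\V$.
\end{theorem}

\begin{proof}
Write $R=R_\eff(z)$, and seek the solution of $(A_\e^{(\tau)}-z)u=f$ as $u=v+w$ with $v\in V$, $w\in W$. By \eqref{eq:split}, testing with $V$ and with $W$ gives the equivalent system
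\[
v=R(f-\mathsf bw),\qquad w=\e^2G(f-\mathsf bv-\mathsf bw).
\]
After eliminating $v$, it reads
\begin{equation}\label{eq:schur}
(I+\e^2G\mathsf s)w=\e^2G(I-\mathsf bR)f,\qquad u=Rf+(I-R\mathsf b)w .
\end{equation}
Equip $\V$ with the norm $\|u\|_z^2=\fa_\tau[u]+\fb_\tau[u]+\langle z\rangle\|u\|^2$, and $\V^*$ with the dual norm. Then $\|\mathsf b\|\le1$, and $\|G\|\le C\langle z\rangle$ by \eqref{eq:split}. On $V$, the form of $\A_\eff^{(\tau)}+\langle z\rangle$ dominates $\|\cdot\|_z^2$, so the spectral theorem gives
\[
\|R\|\le\sup_{\lambda\in\sigma(\A_\eff^{(\tau)})}\frac{\lambda+\langle z\rangle}{|\lambda-z|}\le2\kappa .
\]
The norms of $\mathsf s$, $I-R\mathsf b$ and $I-\mathsf bR$ are thus at most $3\kappa$, and $\|\e^2G\mathsf s\|\le\vartheta$ for a suitable $C_0$. Therefore \eqref{eq:schur} is uniquely solvable by the Neumann series. This proves \eqref{eq:series}, with the tail bounded by $C\langle z\rangle\kappa^2\e^2\vartheta^n$ in these norms. It remains to use the inequalities $\|u\|_\V\le C\|u\|_z$ and $\|u\|\le\langle z\rangle^{-1/2}\|u\|_z$, together with their duals.
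\end{proof}

\begin{remark}
The coefficients of the series depend on $\e$ only through $R_\eff(z)$. For $|z|\ge1$ in a closed sector that avoids the positive axis, $\kappa$ is bounded, and the series converges up to $|z|=c\e^{-2}$. The proof uses only \eqref{eq:split}. It therefore also expands the resolvent about the operator of \cite[Theorem 4.6]{CEK}, if $\ell_1^\tau$ is replaced by the boundary inner product with the first Steklov eigenvector.
\end{remark}

\section{Explicit effective model}

\subsection{Homogenisation result for a general geometry}
We next pass from $\A_\eff^{(\tau)}$ to $\A_\hom^{(\tau)}$, in which the stiff material enters only through the $\tau$-independent problems \eqref{eq:cell}. In Model II we have $\xi_j=0$, and the two operators coincide. In Model I we have $\chi_1^\tau=1+\ii\tau\cdot N_1$. The linear term, which is absent from the explicit model of \cite[Theorem 4.13]{CEK}, is what prevents a loss of accuracy.

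\begin{theorem}\label{thm:main}
Let $d_\e(z)$ and $d_\hom(z)$ be the distances from $z$ to the spectra of $A_\e^{(\tau)}$ and $\A_\hom^{(\tau)}$. For all $\e\in(0,1]$, $\tau\in Q'$ and all $z\in\C$ outside both spectra,
\begin{equation}\label{eq:main}
\bigl\|(A_\e^{(\tau)}-z)^{-1}-(\A_\hom^{(\tau)}-z)^{-1}\bigr\|_{H\to H}\le C\e^2\Bigl(1+\frac{|z+1|}{d_\e(z)}\Bigr)\Bigl(1+\frac{|z+1|}{d_\hom(z)}\Bigr),
\end{equation}
where $C$ depends only on $\Omega$ and $a$.
\end{theorem}

\begin{proof}
Let first $z=-1$. Then $\|R_\e-R_\eff\|\le C\e^2$, by Theorem \ref{thm:series} for small $\e$ and trivially otherwise. Replacing $\psi_j^\tau$ by $\omega_j\psi_j^\tau$ does not change $\A_\eff^{(\tau)}$. Having done so, denote by $\Psi,\B,F$ the objects \eqref{eq:lift}, \eqref{eq:B} for $\A_\eff^{(\tau)}$, and by $\widetilde\Psi,\widetilde\B,\widetilde F$ those for $\A_\hom^{(\tau)}$. Put $\mathsf r=\diag(\rho_j^2)$.

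By \eqref{eq:Bbound}, the Hermitian matrix $F^{-1}$ is bounded, and hence so is $\e^{-2}\diag(\mu_j)F^{-1}=I+\B F^{-1}$. The same reasoning applies to $\widetilde F$. The first relation in \eqref{eq:modes} now yields
\begin{equation}\label{eq:weighted}
\|\mathsf rF^{-1}\|=\|F^{-1}\mathsf r\|\le C\e^2,\qquad \|\mathsf r\widetilde F^{-1}\|\le C\e^2 .
\end{equation}
The other two relations, inserted into \eqref{eq:lift} and \eqref{eq:B}, give
\[
\Psi-\widetilde\Psi=Y\mathsf r,\qquad F-\widetilde F=\e^{-2}\mathsf rY_1\mathsf r+\mathsf rY_2+Y_3\mathsf r,
\]
where $Y:\C^m\to\V$ and the matrices $Y_1,Y_2,Y_3$ are uniformly bounded. By \eqref{eq:krein},
\[
R_\eff-R_\hom=Y\mathsf rF^{-1}\Psi^*+\widetilde\Psi F^{-1}\mathsf rY^*-\widetilde\Psi F^{-1}(F-\widetilde F)\widetilde F^{-1}\widetilde\Psi^*,
\]
and each term is $O(\e^2)$ by \eqref{eq:weighted}.

We pass to a general $z$ as in \cite{CKVZ}. Both families satisfy the Hilbert identity, so that
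\[
R_\e(z)-R_\hom(z)=\bigl(I+(z+1)R_\e(z)\bigr)\bigl(R_\e(-1)-R_\hom(-1)\bigr)\bigl(I+(z+1)R_\hom(z)\bigr).\qedhere
\]
\end{proof}

We shall compare eigenvalues in the metric
\[
{\rm d}(\lambda,\lambda')=\bigl|(1+\lambda)^{-1}-(1+\lambda')^{-1}\bigr|
\]
on $[0,\infty)$, which is equivalent to the Euclidean one on bounded sets. By the min-max principle, the eigenvalues of the two model operators satisfy
\begin{equation}\label{eq:eigs}
{\rm d}\bigl(\lambda_k^\e(\tau),\lambda_k^\eff(\tau)\bigr)+{\rm d}\bigl(\lambda_k^\e(\tau),\lambda_k^\hom(\tau)\bigr)\le C\e^2\qquad\text{uniformly in }k .
\end{equation}

\subsection{Sharpness of the order and of the assumption}
The first claim below is in the spirit of the lower bounds for large coupling convergence in \cite{BB}.

\begin{proposition}\label{prop:optimal}
1. For every $M\in\mathbb N$ there is $c>0$ such that $\|R_\e(-1)-X\|_{H\to H}\ge c\e^2$ for all $\e,\tau$ and all operators $X$ with $\operatorname{rank}P_\stiff X\le M$.

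2. Instead of {\rm(E)}, assume that the range of $P_\stiff:\V\to H^1(Q_\stiff)$ is not closed. Then $\|R_\e(-1)-X\|_{\V^*\to\V}\ge c>0$ for all $\e,\tau$ and all $X$ such that $P_\stiff X$ has finite rank.
\end{proposition}

\begin{proof}
Fix an $(M+1)$-dimensional subspace of $C_0^\infty(Q_\stiff)$. It contains some $f\perp\ran X$ with $\|f\|=1$, and
\[
\bigl\langle(R_\e(-1)-X)f,f\bigr\rangle=\langle R_\e(-1)f,f\rangle\ge\bigl(\e^{-2}\fa_\tau[f]+1\bigr)^{-1}\ge c\e^2 .
\]

In the second case there are $u_n\in\V\ominus V_0$ with $\|u_n\|_\V=1$ and $\|u_n\|_{H^1(Q_\stiff)}\to0$. They tend to zero weakly. Since $\ran X$ lies in the sum of $V_0$ and a finite-dimensional space, $\dist_\V(u_n,\ran X)\to1$. On the other hand, $u_n=R_\e(-1)f_n$, where $f_n=(A_\e^{(\tau)}+1)u_n$ satisfies $\limsup_n\|f_n\|_{\V^*}\le C$ with $C$ independent of $\e$.
\end{proof}

If $\Omega$ is locally the subgraph of a continuous function, so that cusps are allowed, then $P_\stiff\V$ is dense in $H^1(Q_\stiff)$. In this class, (E) is therefore necessary as well as sufficient for a $\V^*\to\V$ approximation of the kind given by Theorem \ref{thm:series}.

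\section{Time-dispersive macroscopic problem}

For any geometry, Theorem \ref{thm:main} and \eqref{eq:krein} reduce the problem on the stiff component to the matrix symbol $\e^{-2}\diag(q_j(\xi_j))-\B(z)$, where $\B$ depends on $\tau$ but not on $\e$. In this section we assume that $\Omega$ is connected and show that the dependence of $\B$ on $\tau$ may be discarded. The soft component remains arbitrary; in particular, it may be connected too.

\subsection{The Zhikov function and the corrector}
Now $m=1$, and we omit the index $j$. For $\tau\in Q'$ we take $\theta=0$, so that $\chi^\tau=1+\ii\tau\cdot N$. The form $q$ is positive definite. Write $\Psi(\tau,z)\in\V$ and $\B(\tau,z)\in\C$ for the objects \eqref{eq:lift}, \eqref{eq:B} associated with $\A_\hom^{(\tau)}$, and let $\Sigma_D=\bigcup_\tau\sigma(A_0^\soft(\tau))$.

Put $\Psi_0(z)=\Psi(0,z)$. By \eqref{eq:Bseries} with $e=1$, and by \eqref{eq:B},
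\begin{equation}\label{eq:beta}
\beta(z):=\B(0,z)=z+z^2\sum_k\frac{1}{\lambda_k^D(0)-z}\Bigl|\int_{Q_\soft}\varphi_k\Bigr|^2=z\|\Psi_0(z)\|^2-\fb_0[\Psi_0(z)] .
\end{equation}
Let $\Psi_1(z)=(\Psi_{1,l})_{l=1}^d\in\V^d$ be equal to $N$ on $Q_\stiff$ and satisfy
\begin{equation}\label{eq:Psi1}
\fb_{0,z}(\Psi_{1,l},v)=\int_{Q_\soft}ae_l\cdot\bigl(\bar v\,\nabla\Psi_0-\Psi_0\nabla\bar v\bigr)\qquad\forall v\in V_0,
\end{equation}
where $e_1,\dots,e_d$ is the standard basis of $\R^d$.

\begin{lemma}\label{lem:even}
Uniformly for $z$ in compact subsets of $\C\setminus\Sigma_D$,
\[
\bigl\|\Psi(\tau,z)-\Psi_0(z)-\ii\tau\cdot\Psi_1(z)\bigr\|_\V\le C|\tau|^2,\qquad |\B(\tau,z)-\beta(z)|\le C|\tau|^2 .
\]
\end{lemma}

\begin{proof}
Both $\Psi$ and $\B$ are smooth in $(\tau,z)$. Differentiating the equation $\fb_{\tau,z}(\Psi,v)=0$ at $\tau=0$ gives \eqref{eq:Psi1}, and the first bound follows. Since $a$ and $N$ are real, $\overline{\Psi(\tau,\bar z)}=\Psi(-\tau,z)$. Hence
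\[
\B(\tau,z)=z\int_Q\Psi(\tau,z)\Psi(-\tau,z)-\int_{Q_\soft}a\nabla_\tau\Psi(\tau,z)\cdot\nabla_{-\tau}\Psi(-\tau,z),
\]
which is even in $\tau$ because $a$ is symmetric.
\end{proof}

\subsection{Estimates in the whole space}
Following the normalisation of \cite{CEK}, let $\mathfrak A^\hom$ be the operator in $L^2(\R^d)$ with the symbol $q(t)/|Q_\stiff|$, and put $\mathfrak B(z)=\beta(z)/|Q_\stiff|$. Let $A_\e^\soft$ be generated by the form of $A_\e$ restricted to functions vanishing on $\e\Omega$; its fibres are $A_0^\soft(\tau)$. Denote by $P_\e$ the restriction to $\e\Omega$, and by $\Pi_\e$ the Fourier multiplier by the indicator function of $\e^{-1}Q'$. Set
\[
\Xi_\e(z)f=\Psi_0(z)(x/\e)\,\Pi_\e f+\e\,\Psi_1(z)(x/\e)\cdot\nabla\Pi_\e f .
\]
Finally, let $\mathcal G=\{z\in\C\setminus\Sigma_D:\beta(z)\notin[0,\infty)\}$. By the last expression in \eqref{eq:beta}, $\mathcal G$ contains $\C\setminus[0,\infty)$. In Model I it is the whole complement of the limit spectrum found in \cite{Zh2}, gaps included.

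\begin{theorem}\label{thm:macro}
Let $\Omega$ be connected and let $\mathcal K\subset\mathcal G$ be compact. There are $\e_0,C>0$ such that the first two claims below hold for all $\e\le\e_0$ and $z\in\mathcal K$.

1. In the operator norm of $L^2(\R^d)$,
\[
\Bigl\|(A_\e-z)^{-1}-(A_\e^\soft-z)^{-1}-|Q_\stiff|^{-1}\,\Xi_\e(z)\bigl(\mathfrak A^\hom-\mathfrak B(z)\bigr)^{-1}\Xi_\e(\bar z)^*\Bigr\|\le C\e^2 .
\]

2. There is a unitary operator $\Theta_\e:L^2(\R^d)\to L^2(\e\Omega)$, independent of $z$, such that
\begin{equation}\label{eq:macro}
\Bigl\|P_\e(A_\e-z)^{-1}P_\e^*-\Theta_\e\bigl(\mathfrak A^\hom-\mathfrak B(z)\bigr)^{-1}\Theta_\e^*\Bigr\|\le C\e^2 .
\end{equation}

3. At $z=-1$, the left-hand side of \eqref{eq:macro} is at least $c\e^2$ for every choice of $\Theta_\e$ with $\|\Theta_\e\|\le1$.
\end{theorem}

\begin{proof}
Put $F_0=\e^{-2}q(\tau)-\beta(z)$. The compact set $\beta(\mathcal K)$ does not meet $[0,\infty)$, so
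\begin{equation}\label{eq:F0}
|F_0|\ge c\bigl(1+\e^{-2}|\tau|^2\bigr),\qquad |\tau|^2|F_0|^{-1}\le C\e^2\qquad\forall\tau\in\R^d .
\end{equation}
By Lemma \ref{lem:even}, $F(z)=F_0(1+O(\e^2))$. For small $\e$, the formula \eqref{eq:krein}, the same lemma and \eqref{eq:F0} give
\begin{equation}\label{eq:fibre}
R_\hom(z)=R_0(z)+F_0^{-1}\bigl\langle\cdot,\Psi_0(\bar z)+\ii\tau\cdot\Psi_1(\bar z)\bigr\rangle\bigl(\Psi_0(z)+\ii\tau\cdot\Psi_1(z)\bigr)+O(\e^2).
\end{equation}
In particular $R_\hom(z)$ is bounded, so $d_\hom(z)\ge c$, and then $d_\e(z)\ge c/2$ by \eqref{eq:eigs}. By Theorem \ref{thm:main}, we may replace $R_\hom(z)$ by $R_\e(z)$ in \eqref{eq:fibre}.

In the Gelfand representation, $\Pi_\e$ is the projection onto constants in each fibre. On its range, $\e\nabla$ and $|Q_\stiff|(\mathfrak A^\hom-\mathfrak B(z))$ act as multiplication by $\ii\tau$ and by $F_0$, respectively. Hence $\Xi_\e(z)$ has the fibres $\langle\cdot,1\rangle(\Psi_0(z)+\ii\tau\cdot\Psi_1(z))$, and the first claim is the direct integral of \eqref{eq:fibre}.

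Next, $\|\chi^\tau\|^2=|Q_\stiff|+O(|\tau|^2)$. With $\widehat\chi^\tau=\chi^\tau/\|\chi^\tau\|$, we obtain from \eqref{eq:F0} and \eqref{eq:fibre} that
\[
P_\stiff R_\e(z)P_\stiff^*=|Q_\stiff|F_0^{-1}\langle\cdot,\widehat\chi^\tau\rangle\widehat\chi^\tau+O(\e^2).
\]
On $\ran\Pi_\e$, define $\Theta_\e$ as the isometry acting in each fibre by $1\mapsto\widehat\chi^\tau$. Its domain and range have infinite codimension, so it extends to a unitary operator. The choice of the extension is immaterial: $\ker\Pi_\e$ reduces $\mathfrak A^\hom$, and there $(\mathfrak A^\hom-\mathfrak B(z))^{-1}=O(\e^2)$ by \eqref{eq:F0}. This proves \eqref{eq:macro}.

Now let $z=-1$. The second operator in \eqref{eq:macro} has norm at most $\gamma:=|Q_\stiff|/|\beta(-1)|$. By \eqref{eq:beta} we have $\gamma<1$, because $\Psi_0\in H^1(Q)$ cannot be the indicator function $f$ of $Q_\stiff$. The fibres depend continuously on $\tau$, so the norm of the first operator is at least $|Q_\stiff|^{-1}\langle(A_\e^{(0)}+1)^{-1}f,f\rangle$. Take $u=\gamma\Psi_0+\e^2w$ with $0\le w\in C_0^\infty(Q_\stiff)$. The variational principle gives
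\begin{align*}
\bigl\langle(A_\e^{(0)}+1)^{-1}f,f\bigr\rangle&\ge2\Re\langle f,u\rangle-\e^{-2}\fa_0[u]-\fb_0[u]-\|u\|^2\\
&=\gamma|Q_\stiff|+\e^2\Bigl(2(1-\gamma)\int_Qw-\fa_0[w]-\e^2\|w\|^2\Bigr).
\end{align*}
For a fixed and sufficiently small $w\ne0$, the last bracket is bounded below by a positive constant. The norms of the two operators thus differ by at least $c\e^2$.
\end{proof}

\section{Rates of spectral convergence}

\subsection{The limit spectrum for a general geometry}
The spectrum of $A_\e$ is the union of the bands $I_k^\e=\lambda_k^\e(Q')$. Let $\lambda_k^0(\tau)$ be the eigenvalues of the problem with a rigid stiff component, that is, of the form $\fb_\tau$ on $\{u\in\V:\fa_\tau[u]=0\}\subset H$. They are periodic in $\tau$ but in general discontinuous. Put
\[
I_k=\bigl[\inf_\tau\lambda_k^0(\tau),\ \sup_\tau\lambda_k^0(\tau)\bigr],\qquad \Sigma=\bigcup_kI_k .
\]

In this subsection and the next, all resolvents are taken at $z=-1$, and we display their dependence on $\tau$ instead. For $J\subset\{1,\dots,m\}$, let $R_J(\tau)$ be the resolvent generated by $\fb_\tau$ on those functions in the form domain of $\A_\eff^{(\tau)}$ for which $\alpha_j=0$, $j\notin J$. It increases with $J$. With $J(\tau)=\{j:\tau\in T_j\}$, the non-zero eigenvalues of $R_{J(\tau)}(\tau)$ are $(1+\lambda_k^0(\tau))^{-1}$.

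\begin{lemma}\label{lem:compare}
Each $R_J(\tau)$ is Lipschitz in $\tau$. If $0<r\le1$ and $\rho_j(\tau)\ge r$ for all $j\notin J$, then
\begin{equation}\label{eq:compare}
R_{J(\tau)}(\tau)\le R_\e(\tau)\le R_J(\tau)+C\e^2r^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality holds because restricting a form decreases its resolvent. Put $\mathcal M=-\B(-1)$, for the data of $\A_\eff^{(\tau)}$. The proof of Lemma \ref{lem:krein} gives $R_J=R_0+\Psi(\mathcal M_{JJ}^{-1}\oplus0)\Psi^*$, where $\mathcal M_{JJ}$ is the block indexed by $J$. This is smooth in $\tau$.

Let $P$ be the coordinate projection onto the indices outside $J$. By \eqref{eq:modes}, $F\ge\mathcal M+sP$ with $s=cr^2\e^{-2}$. The Schur complement of $\mathcal M_{JJ}$ in $\mathcal M+sP$ is at least $s$. Block inversion and \eqref{eq:Bbound} therefore give
\[
F^{-1}\le(\mathcal M+sP)^{-1}\le(\mathcal M_{JJ}^{-1}\oplus0)+Cs^{-1}.
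\]
It remains to use \eqref{eq:krein} and the bound $R_\e\le R_\eff+C\e^2$.
\end{proof}

\begin{theorem}\label{thm:bands}
In the metric ${\rm d}$, the endpoints of $I_k^\e$ lie within $C\e^{2/3}$ of the corresponding endpoints of $I_k$, uniformly in $k$. In particular, the Hausdorff ${\rm d}$-distance between $\sigma(A_\e)$ and $\Sigma$ is at most $C\e^{2/3}$.
\end{theorem}

\begin{proof}
Put $r=\e^{2/3}$, so that $\e^2r^{-2}=r$. We may assume that $r$ is small. By \eqref{eq:compare}, $\lambda_k^\e\le\lambda_k^0$ everywhere, so the endpoints of $I_k^\e$ need only be bounded from below.

We begin with an observation. Suppose $n_1,\dots,n_p$ generate a subgroup $L\subset\Z^d$, and let $T=\{\theta:\theta\cdot L\subset2\pi\Z\}$. Then $\dist(\tau,T)\asymp\max_i\dist(\tau\cdot n_i,2\pi\Z)$. This is clear for a basis of $L$, and any two generating sets are integer combinations of each other. Applying it to each $L_j$ and to $\sum_{j\in J}L_j$, we find that
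\[
\dist\Bigl(\tau,\bigcap_{j\in J}T_j\Bigr)\le C\max_{j\in J}\rho_j(\tau).
\]

Given $\tau\in Q'$, let $J=\{j:\rho_j(\tau)<r\}$. By the observation, there is $\tau'$ with $|\tau-\tau'|\le Cr$ and $J\subset J(\tau')$. Lemma \ref{lem:compare} yields
\[
R_\e(\tau)\le R_J(\tau')+Cr\le R_{J(\tau')}(\tau')+Cr .
\]
Hence $(1+\lambda_k^\e(\tau))^{-1}\le(1+\inf\lambda_k^0)^{-1}+Cr$, which settles the lower endpoints.

For the upper ones, let $J_0=\{j:L_j=\{0\}\}$, so that $J_0\subset J(\tau)$ for all $\tau$. For $j\notin J_0$ pick $0\ne n_j\in L_j$, and fix a unit vector $\nu$ with $\nu\cdot n_j\ne0$ for all such $j$. Since $T_j\subset\{\theta:\theta\cdot n_j\in2\pi\Z\}$, the set of $s\in[0,1]$ with $\rho_j(\tau+s\nu)<r$ has measure at most $Cr$. So for every $\tau\in Q'$ there is $\tau'$ with $|\tau-\tau'|\le Cr$ and $\rho_j(\tau')\ge r$ for all $j\notin J_0$. Then
\[
R_\e(\tau')\le R_{J_0}(\tau)+Cr\le R_{J(\tau)}(\tau)+Cr,
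\]
and hence $(1+\max\lambda_k^\e)^{-1}\le(1+\lambda_k^0(\tau))^{-1}+Cr$ for all $\tau$.
\end{proof}

\subsection{Isolated inclusions}
In Model I, choose $\eta\in C^\infty(Q;\R^d)$ with $\eta(y)=y$ near $\overline D$. The substitution $u=e^{-\ii\tau\cdot\eta}v$ gives $\fb_\tau[u]=\fb_0[v]$. Thus $\lambda_k^D$ does not depend on $\tau$, and $I_k=[\lambda_k^0(0),\lambda_k^D]$, in agreement with \cite{HL}.

\begin{theorem}\label{thm:models}
In Models I and II, Theorem \ref{thm:bands} holds with $\e^2$ in place of $\e^{2/3}$. In Model I, the Hausdorff ${\rm d}$-distance between $\sigma(A_\e)$ and $\Sigma$ is also at least $c\e^2$ for small $\e$.
\end{theorem}

\begin{proof}
In Model II, $J(\tau)=\{1,\dots,m\}$ for all $\tau$, and we apply \eqref{eq:compare} with $r=1$.

Consider Model I. For the upper endpoints, recall that $\lambda_k^\e\le\lambda_k^D$, and apply \eqref{eq:compare} at $\tau=(\pi,\dots,\pi)$ with $J=\emptyset$ and $r=1$. For the lower ones, let $\tau\in Q'$. Writing $u=\alpha\psi^\tau+w$ on $Q_\stiff$ with $\ell^\tau(w)=0$, we obtain from Lemma \ref{lem:modes} that
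\[
\fa_\tau[u]=\mu(\tau)|\alpha|^2+\fa_\tau[w]\ge c|\tau|^2\|u\|^2_{L^2(Q_\stiff)} .
\]
For $v=e^{\ii\tau\cdot\eta}u$ it follows that
\[
\fa_0[v]\le2\fa_\tau[u]+C|\tau|^2\|u\|_{L^2(Q_\stiff)}^2\le C_1^2\fa_\tau[u].
\]
By the min-max principle, $\lambda_k^{C_1\e}(0)\le\min_\tau\lambda_k^\e(\tau)\le\lambda_k^0(0)$. The outer terms are at ${\rm d}$-distance $O(\e^2)$, by \eqref{eq:compare} at $\tau=0$ with $J=\{1\}$.

To prove the lower bound, let $\varphi_1>0$ be the normalised first Dirichlet eigenfunction in $D$. The trial function $e^{-\ii\tau\cdot\eta}(\varphi_1+s\e^2)$ gives
\[
\lambda_1^\e(\tau)\le\frac{\lambda_1^D+Cs^2\e^2}{1+2s\e^2\int_D\varphi_1}\le\lambda_1^D-c\e^2
\]
for all $\tau$, if $s>0$ is fixed and small. Further, $\lambda_2^0(0)\ge\lambda_1^D$, since $V_0$ has codimension one in $\C\dotplus V_0$. This inequality is strict by the first claim of Lemma \ref{lem:poles} for the data $(1,0)$, as $g_1=-\lambda_1^D\int_D\varphi_1\ne0$. The higher bands therefore stay away from $\lambda_1^D\in\Sigma$, and $\dist(\lambda_1^D,\sigma(A_\e))\ge c\e^2$.
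\end{proof}

The fibres $\mathcal L_t$, $t\in\R^d$, of the two-scale limit operator of Model I are generated by the forms $\fb_0[v]+q(t)|\alpha|^2$ on $\{\alpha+v:\alpha\in\C,\ v\in V_0\}\subset H$. In view of Theorems \ref{thm:macro} and \ref{thm:models}, one might expect $R_\e(\e t)$ to be $O(\e^2)$-close to a unitary image of $(\mathcal L_t+1)^{-1}$. The next statement shows that the order $\e$ of \cite{CKS} cannot be improved in this way.

\begin{proposition}\label{prop:curves}
In Model I, let $a=I$ and let $D$ be a sufficiently small ball. There is $t\in\R^d$ such that, for small $\e$, the operator $A_\e^{(\e t)}$ has an eigenvalue that remains bounded and lies at distance at least $c\e$ from $\sigma(\mathcal L_t)$.
\end{proposition}

\begin{proof}
Let $D$ have centre $0$ and outward normal $n$, and let $\lambda_*$ be its second Dirichlet eigenvalue. The corresponding orthonormal eigenfunctions $\phi_1,\dots,\phi_d$ have zero mean and satisfy $\partial_n\phi_i=\varkappa n_i$ with $\varkappa\ne0$. By \eqref{eq:beta}, $\beta$ is analytic at $\lambda_*$ and $\beta'(\lambda_*)\ge|Q_\stiff|$. By scaling, $\beta(\lambda_*)=\lambda_*(1+O(|D|))>0$. Fix $t$ with $q(t)=\beta(\lambda_*)$, and let $\tau=\e t$.

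For the data of $\A_\hom^{(\tau)}$ and the eigenfunctions $e^{-\ii\tau\cdot y}\phi_i$, the numbers of Lemma \ref{lem:poles} are
\[
g_i=\varkappa\int_{\partial D}e^{\ii\tau\cdot y}(1+\ii\tau\cdot N)\,n_i=\ii\e\varkappa b_i+O(\e^2),\qquad b:=\int_{\partial D}\bigl(t\cdot(y+N)\bigr)n .
\]
The divergence theorem and \eqref{eq:cell} give $b\cdot t=|t|^2-q(t)\ge|D||t|^2$, so $b\ne0$. The principal part of $\B(\tau,z)$ at $\lambda_*$ is $\sum_i|g_i|^2/(\lambda_*-z)$. Its regular part is $\beta(z)+O(\e^2)$, by Lemma \ref{lem:even} and Cauchy's formula on a small circle about $\lambda_*$. For $s>0$ we conclude that
\[
\e^{-1}F(\lambda_*+\e s)\to\varkappa^2|b|^2s^{-1}-\beta'(\lambda_*)s\qquad\text{as }\e\to0 .
\]
The limit changes sign at some $s_0>0$. By Lemma \ref{lem:krein} and \eqref{eq:eigs}, $A_\e^{(\e t)}$ has an eigenvalue $\lambda_*+s_0\e+o(\e)$. The claim follows, since $\sigma(\mathcal L_t)$ is discrete and independent of $\e$.
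\end{proof}

\subsection{A gap inside the limit spectrum}
The proof of Theorem \ref{thm:bands} suggests that its exponent is attained when two Dirichlet bands cross transversally at a point of $T_j$. We now construct such a medium.

\begin{theorem}\label{thm:gap}
For every $d\ge2$ there are a set $\Omega$ with smooth boundary, a piecewise smooth diagonal matrix $a$, and an interior point $\lambda_*$ of $\Sigma$ such that, for all small $\e$,
\[
\sigma(A_\e)\cap\bigl[\lambda_*-c\e^{2/3},\ \lambda_*-C\e\bigr]=\emptyset .
\]
\end{theorem}

\begin{proof}
Write $y=(y_1,y')$, $\tau=(t,\tau')$ and $\mathbb T=\R/\Z$.

\emph{Step 1: a Hill operator with a closed gap.} For $\lambda_*>9\pi^2$, to be chosen below, let
\[
h(t)=-\Bigl(\frac{d}{dy_1}+\ii t\Bigr)^2+U\quad\text{in }L^2(\mathbb T),\qquad
U=\begin{cases}\lambda_*-(3\pi)^2&\text{on }(0,1/3),\\ \lambda_*-(3\pi/2)^2&\text{on }(1/3,1).\end{cases}
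\]
For the equation $-f''+Uf=\lambda_*f$, the transfer matrix over each of the two intervals is $-I$. All solutions are therefore periodic. Thus $\lambda_*$ is a double eigenvalue of $h(0)$, and is not an eigenvalue of $h(t)$ for $0<|t|\le\pi$. The solution with $f(0)=0$, $f'(0)=1$ has the mean value $2(3\pi)^{-2}-2(3\pi/2)^{-2}\ne0$.

Let $f_1,f_2$ be a real orthonormal basis of solutions, with Wronskian $w\ne0$. In this basis, $h'(0)=-2\ii\,d/dy_1$ has zero diagonal entries and off-diagonal entries $\pm\ii w$. Put $v=|w|$. By analytic perturbation theory \cite[Chapter VII]{Kato}, $h(t)$ has analytic eigenvalues
\[
\lambda_\pm(t)=\lambda_*\pm vt+O(t^2)
\]
with analytic normalised eigenfunctions $f_\pm^t$, where $f^0_\pm$ are the functions $(f_1\pm\ii f_2)/\sqrt2$ in some order. Consequently,
\begin{equation}\label{eq:means}
\Bigl|\int_{\mathbb T}f_+^0\Bigr|=\Bigl|\int_{\mathbb T}f_-^0\Bigr|\ne0 .
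\end{equation}

\emph{Step 2: the medium.} If $d\ge3$, take concentric balls $D'\Subset D''\Subset(0,1)^{d-1}$, and put $Q_\stiff=\mathbb T\times(D''\setminus\overline{D'})$ and $\gamma=1$. If $d=2$, put $D'=(0,1/2)$, $Q_\stiff=\mathbb T\times(1/2,1)$ and $\gamma(y')=1+y'$. In both cases $m=1$, $L_1=\Z e_1$, and $\rho_1(\tau)=|t|$ on $Q'$.

Let $\nu_1<\nu_2$ be the first two Dirichlet eigenvalues of $-\operatorname{div}\gamma\nabla$ in $D'$, and let $\zeta>0$ be the normalised first eigenfunction. Fix $\lambda_*$ so large that $\nu_2\nu_1^{-1}\min U>\lambda_*+1$. Set $a=I$ on $Q_\stiff$ and
\[
a=\diag\bigl(1,\ \nu_1^{-1}U(y_1)\gamma(y')I_{d-1}\bigr)\qquad\text{on }\mathbb T\times D'.
\]
On the rest of $Q_\soft$, which is present only for $d\ge3$, let $a$ be a multiple of $I$ so large that the Dirichlet spectrum of that part lies above $\lambda_*+1$ for all $\tau$. By separation of variables, the eigenvalues of $A_0^\soft(\tau)$ below $\lambda_*+1$ are exactly those of $h(t)$. The eigenfunctions corresponding to $\lambda_\pm(t)$ are $e^{-\ii\tau'\cdot y'}f_\pm^t(y_1)\zeta(y')$. Since $\lambda_k^0(\tau)=\lambda_k^D(\tau)$ for $0<|t|\le\pi$, the set $\Sigma$ contains a neighbourhood of $\lambda_*$.

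\emph{Step 3: the coupling.} Let $g_\pm(\tau)$ be the numbers of Lemma \ref{lem:poles} for these eigenfunctions and the data of $\A_\eff^{(\tau)}$. They are smooth in $\tau$. At $t=0$ we have $\psi_1^\tau=e^{-\ii\tau'\cdot y'}$, which we extend to $\mathbb T\times D'$ as $e^{-\ii\tau'\cdot y'}\omega(y')$. Here $\omega=1$ if $d\ge3$, whereas $\omega(1/2)=1$ and $\omega(0)=e^{-\ii\tau'}$ if $d=2$. Using $\int Uf^0_\pm=\lambda_*\int f^0_\pm$ and Green's formula in $D'$, we find
\[
g_\pm(0,\tau')=\frac{\lambda_*}{\nu_1}\int_{\mathbb T}\overline{f_\pm^0}\ \int_{\partial D'}\omega\gamma\,\partial_n\zeta .
\]
For $d\ge3$ the last integral equals $-\nu_1\int_{D'}\zeta\ne0$. For $d=2$, the function $(\gamma\zeta')^2+\nu_1\gamma\zeta^2$ has the derivative $\nu_1\zeta^2>0$. Hence $|\gamma\zeta'|$ takes different values at the two ends of $D'$, and the integral is again non-zero for all $\tau'$. Together with \eqref{eq:means}, this shows that for small $t$
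\begin{equation}\label{eq:g}
|g_\pm|^2\ge c,\qquad |g_+|^2-|g_-|^2=O(t).
\end{equation}

\emph{Step 4: the gap.} By complex conjugation it suffices to consider $t\ge0$. Fix $t_0>0$ so small that, for $0\le t\le t_0$, \eqref{eq:g} holds, $vt/2\le\pm(\lambda_\pm(t)-\lambda_*)\le2vt$, and the other eigenvalues of $h(t)$ are separated from $\lambda_*$.

For $t\in[t_0,\pi]$, the bound \eqref{eq:compare} with $J=\emptyset$ shows that $\lambda_k^\e(\tau)$ is $O(\e^2)$-close to $\lambda_k^D(\tau)$ in the metric ${\rm d}$. These eigenvalues are therefore separated from $\lambda_*$.

Now let $t\le t_0$ and $\lambda=\lambda_*-\delta$, where $C_1\e\le\delta\le c_1\e^{2/3}$. Put $x_\pm=\lambda_\pm(t)-\lambda$, so that $x_+\ge\delta+vt/2$. If $x_-=0$, then $\lambda\notin\sigma(\A_\eff^{(\tau)})$ by the first claim of Lemma \ref{lem:poles}. Otherwise its second claim gives
\[
F(\lambda)=\e^{-2}\mu_1(\tau)-\frac{|g_+|^2}{x_+}-\frac{|g_-|^2}{x_-}+O(1),\qquad \mu_1(\tau)\asymp t^2 .
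\]
If $x_->0$, then $t<2\delta/v$ and $x_-\le\delta$. Hence
\[
F(\lambda)\le C\e^{-2}\delta^2-c\delta^{-1}+C<0,
\]
provided $c_1$ is small. If $x_-<0$, then $t>\delta/(2v)$ and $|x_-|\le x_++Ct^2$. By \eqref{eq:g},
\[
\frac{|g_+|^2}{x_+}+\frac{|g_-|^2}{x_-}\le\frac{|g_+|^2}{x_+}-\frac{|g_-|^2}{x_++Ct^2}\le\frac{Ct}{x_+}+\frac{Ct^2}{x_+^2}\le C .
\]
Hence $F(\lambda)\ge c\e^{-2}\delta^2-C>0$, provided $C_1$ is large. By Lemma \ref{lem:krein}, $\A_\eff^{(\tau)}$ has no eigenvalues in $[\lambda_*-c_1\e^{2/3},\lambda_*-C_1\e]$. An application of \eqref{eq:eigs} completes the proof.
\end{proof}

\section{Concluding remarks}

The reality of $a$ is used in Lemmata \ref{lem:modes} and \ref{lem:even} to cancel terms that are odd in the quasimomentum. The proof of Theorem \ref{thm:series} does not need it, and applies to any pair of forms admitting a splitting \eqref{eq:split}. For systems, time reversal leads only to $\B(-\tau,z)=\B(\tau,z)^\top$, so a first-order term may survive, and we do not claim \eqref{eq:macro} in that setting.

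Two questions are left open. We have shown that (E) is necessary in the $\V^*\to\V$ norm, but not that it is necessary for the $L^2$ estimate \eqref{eq:main}. Also, the medium of Theorem \ref{thm:gap} has an inhomogeneous anisotropic soft component, and we do not know whether the rate $\e^{2/3}$ is attained when $a=I$.

\end{document}
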